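\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eref}[1]{(\ref{#1})}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\begin{frontmatter}
\title{Statistics of noise-driven Kerr lattices beyond weak coupling:
convergence and summation of the zero-dispersion expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability density of Kerr oscillators with additive white noise is known exactly in the absence of linear coupling. Prilepsky and Derevyanko used it to build a formal series in the coupling. We prove that for a Hermitian coupling the density is analytic in the strip $|\im\lambda|<\pi/2$, where $\lambda$ is the norm of the coupling times the propagation distance. The strip does not depend on the noise strength, the nonlinearity, the deterministic input or the number of oscillators. Rearranged in powers of $\tanh\lambda$, the series converges to the exact propagator for every real coupling, with an explicit error bound. The same strip and summation apply to the marginal densities of an infinite chain. The constant $\pi/2$ is optimal for inputs with faster than Gaussian decay, and for a dimer with a circularly polarised Gaussian input we find the radius of convergence exactly, however weak the nonlinearity.
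\end{abstract}
\end{frontmatter}

\section{Introduction}

Lattices of Kerr oscillators describe energy transfer in molecular systems, arrays of optical waveguides and, after sampling in time, signals in optical fibres \cite{ELS,PD}. When such a lattice is driven by noise, the basic object is the probability density function (PDF) of the output for a given input. For a single oscillator, which models a fibre at zero dispersion, this PDF was found by Mecozzi \cite{Mec} and was later used in studies of channel capacity \cite{TDYT,YK}. Prilepsky and Derevyanko \cite{PD} solved the Fokker--Planck equation for any number of oscillators interacting through cross-phase modulation. They then treated linear coupling, and dispersion in particular, by iterating around their solution. Their expansion does not need weak noise. It is, however, formal: it is meant for small coupling and has no estimate of the remainder.

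Later calculations of the PDF with dispersion are also perturbative. Terekhov, Vergeles and Turitsyn \cite{TVT} expanded a path integral at weak nonlinearity or weak noise. The first corrections in the dispersion at arbitrary nonlinearity were obtained in \cite{RT,RG}, for a large signal-to-noise ratio. On the mathematical side, Flandoli, Luo and Ricci \cite{FLR} identified the iteration around a linear stochastic equation with the expansion of the Girsanov density. Series for transition densities with unbounded drift are known to be delicate \cite{MPZ}. For infinite lattices of diffusions, cluster expansions work at weak interaction or short time \cite{DPR,RRR}. To our knowledge these works do not decide where the series of \cite{PD} converges, or whether it determines the PDF at large dispersion.

In the present paper we address both questions. We use two properties of the noiseless flow: it preserves the total power and the phase volume. (The same properties underlie the capacity bound of \cite{KYK}.) They give analyticity in a strip of universal width, and a conformal map of the strip then sums the series for all real couplings. It is natural to suspect that the finite width is an artefact of the estimates, because the propagator of the linear lattice is an entire function of the coupling. We show that any nonzero nonlinearity makes the limitation real.

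Section \ref{sec:model} introduces the model and the series. In section \ref{sec:strip} we prove analyticity and obtain the propagator at arbitrary coupling. Section \ref{sec:chain} treats the infinite chain. In section \ref{sec:dimer} we find exact radii of convergence for the dimer, using an estimate proved in the Appendix.

\section{Basic model and the zero-dispersion expansion}\label{sec:model}

\subsection{Noisy Kerr lattice}

We consider $N$ complex amplitudes obeying
\begin{equation}\label{phys}
\frac{\rmd u_j}{\rmd\zeta}=\rmi u_j\sum_k a_{jk}|u_k|^2+\rmi\varepsilon\sum_k m_{jk}u_k+\eta^j(\zeta),\qquad 0\le\zeta\le L .
\end{equation}
The matrix $a$ is real and $m$ is Hermitian. The real and imaginary parts of the $\eta^j$ are independent white Gaussian noises with correlator $2D\delta(\zeta-\zeta')$. With $\|m\|$ the operator norm, put
\[
v=\frac{u}{\sqrt{2DL}},\quad t=\frac{\zeta}{L},\quad \gamma=2DL^2,\quad \lambda=\varepsilon L\|m\|,\quad H=\frac{m}{\|m\|}.
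\]
Then
\begin{equation}\label{sde}
\rmd v=[F(v)+\lambda X(v)]\,\rmd t+\rmd W,\qquad v(0)=x,
\end{equation}
where $F_j=\rmi\gamma v_j\sum_ka_{jk}|v_k|^2$, $X=\rmi Hv$, and $W$ is a standard Brownian motion in $\mathbb C^N=\mathbb R^{2N}$. Denoting the real scalar product by a dot, we have
\begin{equation}\label{structure}
v\cdot F=v\cdot X=0,\qquad \nabla\cdot F=\nabla\cdot X=0,\qquad |X(v)|\le|v| .
\end{equation}
Hence $\rmd|v|^2=2N\rmd t+2v\cdot\rmd W$. For every real $\lambda$ the process $|v|$ is therefore a Bessel process, with the same law as $|x+W|$, and there is no explosion. For Bessel processes and the Girsanov theorem we refer to \cite{RY}.

We write $P_\lambda(y|x)$ for the PDF of $v(1)$, and $\langle P,f\rangle=\int Pf\,\rmd y$. The norm $\|\cdot\|_1$ is that of $L^1(\rmd y)$, which controls the probabilities of all events at once. The letters $c$ and $C$ denote positive constants that may change from line to line.

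\subsection{Unperturbed propagator and its corrections}

At $\lambda=0$ the propagator of \cite{PD} reads, in our units,
\begin{multline}\label{G}
G_t(y|x)=\sum_{\nu\in\mathbb Z^N}\prod_{j=1}^N
\frac{\omega_j\,\rme^{\rmi\nu_j(\arg y_j-\arg x_j)}}{2\pi\sinh\omega_jt}\,
\mathrm I_{|\nu_j|}\!\left(\frac{\omega_j|x_j||y_j|}{\sinh\omega_jt}\right)\\
\times\exp\left[-\frac{\omega_j}{2}\,(|x_j|^2+|y_j|^2)\coth\omega_jt\right],
\end{multline}
where $\omega_j^2=2\rmi\gamma\sum_ka_{kj}\nu_k$ and a limit is understood if $\omega_j=0$. The iteration of \cite{PD} produces the formal series $\sum_l\lambda^lP_{(l)}$. After an integration by parts its terms are $P_{(0)}(t,y)=G_t(y|x)$ and
\begin{equation}\label{iter}
P_{(l)}(t,y)=\int_0^t\rmd s\int\rmd z\,P_{(l-1)}(s,z)\,X(z)\cdot\nabla_zG_{t-s}(y|z).
\end{equation}
We understand \eref{iter} as integrated against a bounded continuous function of $y$, and omit the argument $t$ when $t=1$.

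\section{Propagator at arbitrary linear coupling}\label{sec:strip}

\subsection{Analytic continuation}

\textbf{Theorem 1.} \emph{The PDF $P_\lambda(\cdot|x)$ extends to the strip $|\im\lambda|<\pi$ in such a way that $\langle P_\lambda,f\rangle$ is holomorphic for every bounded $f$ of compact support. Its Taylor coefficients at zero are the $P_{(l)}$. Let $0<b<\pi$ and $|\im\lambda|\le b$. If $|\vartheta|<\pi/2$ and $|b-\vartheta|<\pi/2$, then for almost all $y$
\begin{equation}\label{point}
|P_\lambda(y|x)|\le C_N\Big(\frac{b}{\sin b}\Big)^N
\exp\Big\{\frac b2\big[|x|^2\tan\vartheta+|y|^2\tan(b-\vartheta)\big]\Big\},
\end{equation}
where $C_N$ depends only on $N$. In the strip $|\im\lambda|<\pi/2$ the extension is holomorphic with values in $L^1$, and for $|\im\lambda|\le b<\pi/2$}
\begin{equation}\label{L1}
\|P_\lambda(\cdot|x)\|_1\le(\cos b)^{-N}\exp\big(\tfrac12|x|^2\,b\tan b\big).
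\end{equation}

\emph{Proof.} Let $\Ex_\alpha$ denote the mean for Eq.~\eref{sde} with a real coupling $\alpha$. On the paths of the uncoupled system define
\[
\mc M=\int_0^1X(v)\cdot\rmd W,\qquad Q=\int_0^1|X(v)|^2\rmd t,\qquad Z_\lambda=\rme^{\lambda\mc M-\lambda^2Q/2}.
\]
Neither system explodes, so for real $\lambda$ the Girsanov theorem gives
\begin{equation}\label{girs}
\langle P_\lambda,f\rangle=\Ex_0\big[Z_\lambda f(v(1))\big].
\end{equation}
We take \eref{girs} as the definition for $\lambda=\alpha+\rmi\beta$. Since $|Z_\lambda|=Z_\alpha\rme^{\beta^2Q/2}$, for $|\beta|\le b$ we have
\begin{equation}\label{mod}
\Ex_0\big|Z_\lambda f(v(1))\big|\le\Ex_\alpha\Big[\rme^{\frac{b^2}2\int_0^1|v|^2\rmd t}\,|f(v(1))|\Big].
\end{equation}
The real part of the coupling has been absorbed into the dynamics, where it has no effect on $|v|$.

To evaluate the right-hand side we use the classical Cameron--Martin substitution
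\[
\mu(t)=b\tan(\vartheta-bt),\qquad h(t,v)=\frac{\exp[\mu(t)|v|^2/2]}{\cos^N(\vartheta-bt)} .
\]
One has $\partial_th+\frac12\nabla^2h+\frac12b^2|v|^2h=0$, and $(F+\alpha X)\cdot\nabla h=0$ by \eref{structure}. The It\^o formula and the Girsanov theorem then give, for a path functional $\Phi$,
\begin{equation}\label{tilt}
\Ex_\alpha\Big[\rme^{\frac{b^2}2\int_0^1|v|^2\rmd t}\,\Phi\Big]=h(0,x)\,\widetilde\Ex\Big[\frac{\Phi}{h(1,v(1))}\Big].
\end{equation}
Here $\widetilde\Ex$ refers to Eq.~\eref{sde} with the additional drift $\mu(t)v$, which again does not explode. If $b<\pi/2$, the choice $\vartheta=b$ gives $h(1,\cdot)=1$, and \eref{L1} follows.

For \eref{point} we use Nash's estimate \cite{Nash,CL}: the density of a Brownian motion in $\mathbb R^{2N}$ with a smooth, bounded, divergence-free drift is at most $C_Nt^{-N}$ at time $t$, with $C_N$ independent of the drift. It extends to unbounded drifts tangent to the spheres, because a radial cut-off keeps such a drift divergence-free and there is no explosion. Under $\widetilde\Ex$ the process $v(t)\cos\vartheta/\cos(\vartheta-bt)$ is of this type after a deterministic change of time, with total duration $\cos\vartheta\sin b/[b\cos(b-\vartheta)]$. So the density of $v(1)$ under $\widetilde\Ex$ is at most
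\[
C_N\left[\frac{b\cos\vartheta}{\sin b\,\cos(b-\vartheta)}\right]^N .
\]
Together with \eref{mod} and \eref{tilt}, this shows that \eref{girs} defines a density obeying \eref{point}.

On each path $Z_\lambda$ is entire. By Cauchy's formula its supremum over a small disc is bounded by a multiple of its mean modulus on a larger circle. The bounds just obtained and dominated convergence therefore give both holomorphy statements.

It remains to identify the coefficients (cf.\ \cite{FLR}). We have $Z_\lambda=\sum_l\lambda^lJ_l(1)$, where $J_0=1$ and $J_l(t)=\int_0^tJ_{l-1}X\cdot\rmd W$. These martingales are square integrable, since $\sup_t|v|$ has all moments. For bounded continuous $f$ put $U(s,z)=\langle G_{t-s}(\cdot|z),f\rangle$. Then $f(v(t))=U(0,x)+\int_0^t\nabla U\cdot\rmd W$, and for $l\ge1$ the It\^o isometry yields
\[
\Ex_0\big[J_l(t)f(v(t))\big]=\int_0^t\Ex_0\big[J_{l-1}(s)\,X(v(s))\cdot\nabla U(s,v(s))\big]\,\rmd s .
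\]
This is recursion \eref{iter}. \hfill$\square$

\subsection{Summation of the series}

Fix $b<\pi/2$ and let $B$ be the right-hand side of \eref{L1}. Cauchy's inequality gives $\|P_{(l)}\|_1\le Bb^{-l}$. Thus \emph{the series of \cite{PD} converges in $L^1$ whenever $|\varepsilon|L\|m\|<\pi/2$}. By \eref{point} with $\vartheta=b/2$, it converges locally uniformly in $y$ whenever $|\varepsilon|L\|m\|<\pi$.

To reach larger couplings we map the strip $|\im\lambda|<b$ onto the unit disc by $w=\tanh(\pi\lambda/4b)$, a device familiar from Sundman's work on the three-body problem \cite{Sund}. As a function of $w$, the PDF is holomorphic in the disc and bounded by $B$. Hence, for \emph{every real} $\lambda$,
\begin{equation}\label{sum}
P_\lambda=\sum_{l=0}^\infty w^l\,\Pi_l,\qquad
\Big\|P_\lambda-\sum_{l<n}w^l\,\Pi_l\Big\|_1\le\frac{B\,|w|^n}{1-|w|}.
\end{equation}
Here $\Pi_l=\sum_{k\le l}c_{lk}P_{(k)}$, and $c_{lk}$ is the coefficient of $w^l$ in $[(4b/\pi)\,\mathrm{artanh}\,w]^k$. For $b=\pi/4$ we get $w=\tanh\lambda$, $B=2^{N/2}\rme^{\pi|x|^2/8}$ and
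\begin{multline}\label{tanh}
P_\lambda=P_{(0)}+P_{(1)}\tanh\lambda+P_{(2)}\tanh^2\lambda+\big(P_{(3)}+\tfrac13P_{(1)}\big)\tanh^3\lambda\\
+\big(P_{(4)}+\tfrac23P_{(2)}\big)\tanh^4\lambda+\dots
\end{multline}
This expresses the propagator of the full lattice \eref{phys} through the function \eref{G} alone.

The error bound in \eref{sum} also holds pointwise, with $B$ replaced by the right-hand side of \eref{point}. For $\vartheta=0$ it is then uniform in the input. For $b<\vartheta<\pi/2$ it decays as a Gaussian in $y$.

\subsection{Random inputs and non-Hermitian coupling}\label{sec:random}

For a random input independent of the noise we average over $x$. By \eref{point} with $\vartheta=0$, the averaged PDF is holomorphic in $|\im\lambda|<\pi/2$ against test functions of compact support, whatever the input law. By \eref{L1}, it is holomorphic in $L^1$ for $|\im\lambda|<b$ if the mean of $\exp(\frac12|x|^2b\tan b)$ is finite.

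We call an input \emph{light-tailed} if $\rme^{\Lambda|x|^2}$ has a finite mean for all $\Lambda$. Such inputs have the full strip $|\im\lambda|<\pi/2$. For a Gaussian input whose real covariance matrix has largest eigenvalue $\sigma^2$, we obtain the strip $|\im\lambda|<b_\sigma$, where
\begin{equation}\label{bsigma}
\sigma^2\,b_\sigma\tan b_\sigma=1,\qquad 0<b_\sigma<\pi/2 .
\end{equation}

Loss, gain and one-sided difference schemes lead to a non-Hermitian $H$, which we again normalise to $\|H\|=1$. So do unequal noise strengths, after each amplitude is rescaled. Inequality \eref{mod} still holds, and $|v\cdot X|\le|v|^2$. Let $\mu$ solve $-\dot\mu=\mu^2+2|\alpha|\mu+\beta^2$ with $\mu(1)=0$. Then
\[
\exp\Big[\frac{\beta^2}2\int_0^t|v|^2\rmd s+\frac{\mu(t)}2|v(t)|^2+N\int_t^1\mu\,\rmd s\Big]
\]
is a supermartingale under $\Ex_\alpha$. So $P_\lambda(\cdot|x)$ is holomorphic in $L^1$ wherever $\mu$ stays finite on $[0,1]$. This domain contains a neighbourhood of the real axis. Since $-\dot\mu\le2\mu^2+|\lambda|^2$, it also contains the disc $|\lambda|<\pi/\sqrt8$.

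\section{Second order dispersion: the infinite chain}\label{sec:chain}

The constant $B$ grows exponentially with the number of samples. We now show that the statistics of a fixed group of samples are free of this defect.

Let the sites be $j\in\mathbb Z$, with $v_j\in\mathbb C^M$. The nonlinearity acts within each site and is the same at all sites. The operator $H$ is Hermitian and block-tridiagonal, with $\|H\|\le1$. This covers the scalar ($M=1$) and Manakov ($M=2$) fibre models with a central second difference. Any coupling of finite range takes this form when the sites are grouped. The input is deterministic and of finite mean power:
\begin{equation}\label{power}
\sup_{n\ge1}\ \frac1n\sum_{|j|\le n}|x_j|^2<\infty .
\end{equation}
Fix $k\ge0$. Restrict the equations to the sites $|j|\le n$, and let $P^n_\lambda$ be the marginal PDF of the sites $|j|\le k$.

\textbf{Theorem 2.} \emph{As $n\to\infty$, $P_\lambda^n$ converges in $L^1$ to a function $P_\lambda^\infty$ holomorphic in $|\im\lambda|<\pi/2$. On each compact subset of this strip $\|P^n_\lambda-P^\infty_\lambda\|_1\le Cn^{-cn}$. Consequently the Taylor series for $|\lambda|<\pi/2$, and the series in $\tanh\lambda$ for every real $\lambda$, converge geometrically and uniformly in $n\le\infty$.}

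The proof balances two estimates. For real $\lambda$ the effect of a distant boundary is smaller than any exponential, as in the propagation bounds for noiseless lattices \cite{MPPT,Vuo}. For complex $\lambda$ the PDF is at most exponentially large. A similar competition lies behind Araki's analyticity theorem for quantum spin chains \cite{Araki}.

\emph{Proof.} First let $-1\le\lambda\le1$ and let $n$ be large. On the ball $|v_j|^2\le K$ the on-site nonlinearity has Lipschitz constant at most $C_0K$, for some $C_0>0$. Put $K=n\ln n/(2C_0)$. For the chains of half-length $n$ and $n+1$, both $N$ and $|x|^2$ are $O(n)$. Doob's inequality for $\exp(|x+W|^2/4)$ therefore gives, for either chain,
\begin{equation}\label{doob}
\mathrm{Prob}\Big(\sup_{t\le1}|v|^2\ge K\Big)\le2^N\rme^{|x|^2/2-K/4}\le n^{-cn}.
\end{equation}

Let $v$ solve the longer chain. We build a process $\tilde v$ on the sites $|j|\le n$, with the same input and noise. Let $\tau$ be the first time at which $|v|^2$ or $|\tilde v|^2$ reaches $K$. Before $\tau$ we set $\tilde v_j=v_j$ for $|j|\le k$, and let the other components obey the equations of the shorter chain. After $\tau$ all components obey those equations.

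Put $\delta_j=|v_j-\tilde v_j|$, with $\tilde v_{\pm(n+1)}=0$. For $t\le\tau$ and $k<|j|\le n$ the noise cancels, and
\[
\delta_j(t)\le\int_0^t\big[(C_0K+1)\delta_j+\delta_{j-1}+\delta_{j+1}\big]\rmd s,\qquad \delta_{\pm(n+1)}\le\sqrt K .
\]
Gronwall's inequality applied to $\max_jn^{\,n+1-|j|}\delta_j$ bounds this maximum by $\sqrt K\exp(C_0K+2n+1)$.

The process $\tilde v$ solves the shorter chain with an additional adapted force, equal to $\rmi\lambda[H(v-\tilde v)]_j$ for $|j|\le k$ and $t\le\tau$, and to zero otherwise. Its modulus is at most
\[
\delta_{k+1}+\delta_{-k-1}\le2n^{k-n}\sqrt K\,n^{n/2}\rme^{2n+1}\le n^{-n/3}.
\]
By the Girsanov theorem, the relative entropy of the path law of $\tilde v$ with respect to that of the shorter chain is at most $\frac12n^{-2n/3}$. By Pinsker's inequality, the two laws give every event probabilities that differ by at most $n^{-n/3}$. With \eref{doob} this shows that $\mathrm{Prob}(\tau\le1)\le Cn^{-cn}$. If $\tau>1$, then $v(1)$ and $\tilde v(1)$ agree on $|j|\le k$. Therefore
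\begin{equation}\label{real}
\|P_\lambda^{n+1}-P_\lambda^n\|_1\le Cn^{-cn},\qquad-1\le\lambda\le1 .
\end{equation}

Now take an open rectangle that contains $[-1,1]$ and whose closure lies in the strip. The function $\ln\|P_\lambda^{n+1}-P_\lambda^n\|_1$ is subharmonic there, and it is at most $Cn$ by \eref{L1} and \eref{power}. Let $\varpi(\lambda)$ be the harmonic measure of $[-1,1]$ in the slit rectangle, extended by $1$ on the slit. The two-constant theorem \cite{Rans} and \eref{real} give
\[
\ln\|P_\lambda^{n+1}-P_\lambda^n\|_1\le Cn-c\,\varpi(\lambda)\,n\ln n .
\]
On compact subsets of the rectangle $\varpi$ is bounded away from zero. Summation over $n$ proves the convergence and its rate. In particular the $P^n_\lambda$ are bounded on compact sets uniformly in $n$, and Cauchy's inequality in $\lambda$ or in $w$ gives the last assertion. \hfill$\square$

Each step of \eref{iter} widens by one site on each side the set of variables on which a test function depends. The term of order $l$ for the infinite chain can thus be computed on the finite chain $|j|\le k+l$.

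For a fibre with dispersion term $-\frac\rmi2\bar\beta\,\partial^2u$ and sampling interval $\Delta$, the diagonal part of the second difference is removed by a common phase rotation. The remaining coupling has $|\lambda|=|\bar\beta|L/\Delta^2$. For arbitrarily long signals the plain series therefore converges when $|\bar\beta|L<\pi\Delta^2/2$, and the rearranged series converges for all $\bar\beta$.

\section{Exact radius of convergence: the nonlinear dimer}\label{sec:dimer}

\subsection{Statement of the result}

Consider the self-trapping dimer \cite{KC} with noise, one of the examples of \cite{PD}:
\begin{equation}\label{dimer}
\rmd v_{1,2}=\rmi\big(\gamma|v_{1,2}|^2v_{1,2}+\lambda v_{2,1}\big)\rmd t+\rmd W_{1,2}.
\end{equation}
Let $\hat e=(1,-\rmi)/\sqrt2$, the circular state if $v_1$ and $v_2$ are read as linear polarisations. By the radius we mean the radius of convergence of $\sum_l\lambda^lP_{(l)}$ in $L^1$.

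\textbf{Theorem 3.} \emph{Let $\gamma>0$ be arbitrary.}
\begin{itemize}
\item[(a)] \emph{The exponent in \eref{L1} is exact: for $0<b<\pi/2$,}
\[
\ln\|P_{\rmi b}(\cdot|R\hat e)\|_1=\tfrac12R^2\,b\tan b+O(R),\qquad R\to\infty .
\]
\item[(b)] \emph{Let $x=(\xi_1+\rmi\xi_2)\hat e$, where $\xi_1,\xi_2$ are independent centred Gaussian variables of variance $\sigma^2>0$. Then the radius is exactly the root $b_\sigma$ of \eref{bsigma}.}
\item[(c)] \emph{There is a light-tailed input for which the radius is exactly $\pi/2$.}
\end{itemize}

For comparison, at $\gamma=0$ the PDF is a Gaussian of unit covariance whose centre is linear in $x$ and entire in $\lambda$. Every light-tailed input then has infinite radius.

The mechanism behind Theorem 3 is a resonance. On the ray through $\hat e$ the two Kerr frequencies coincide, so the relative phase stays fixed. Near this ray the phase of $Z_{\rmi b}$ is almost a total derivative, and it cannot cancel the growth of the modulus.

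\subsection{Reduction to the Poincar\'e sphere}

Define $r=|v|$, the latitude $\theta$ and the longitude $\psi$ by
\[
|v_1|^2-|v_2|^2=r^2\sin\theta,\qquad 2v_1v_2^*=\rmi r^2\cos\theta\,\rme^{\rmi\psi}.
\]
Complex multiples of $\hat e$ have $\theta=\psi=0$. On functions of $(r,\theta,\psi)$, half the Laplacian is the sum of its radial part and $2/r^2$ times the Laplacian of the unit two-sphere. Eq.~\eref{dimer} therefore gives
\begin{equation}\label{sphere}
\begin{split}
\rmd\theta&=\frac2r\,\rmd B_1+\Big(2\lambda\cos\psi-\frac{2}{r^2}\tan\theta\Big)\rmd t,\\
\rmd\psi&=\frac{2}{r\cos\theta}\,\rmd B_2+\big(\gamma r^2\sin\theta+2\lambda\sin\psi\tan\theta\big)\rmd t ,
\end{split}
\end{equation}
where the Brownian motions $B_1,B_2$ and the Bessel process $r$ are independent. The poles are almost surely not visited. For this system the Girsanov martingale and its quadratic variation are
\[
\rmd\mc M=r\,(\cos\psi\,\rmd B_1+\sin\psi\sin\theta\,\rmd B_2),\qquad
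\rmd Q=r^2(1-\cos^2\theta\sin^2\psi)\,\rmd t .
\]
Since $\rmd Q\le r^2\rmd t$, the bounds of section \ref{sec:strip} apply. By uniqueness of analytic continuation, \eref{girs} holds with these $\mc M$ and $Q$ for test functions of $(r,\theta,\psi)$.

Put $\chi=\frac12\theta\cos\psi$ and choose $f=f_0(r)\exp(-\rmi br^2\chi)$, with $0\le f_0\le1$. Averaging first over $B_1$ and $B_2$, we find
\begin{equation}\label{cond}
\langle P_{\rmi b},f\rangle=\Ex\Big[\rme^{\frac{b^2}2\int_0^1r^2\rmd t}f_0(r(1))\,A[r]\Big].
\end{equation}
Here $A[r]$ is the mean of $\mc Y(0,1)$ for a given radial path, in system \eref{sphere} with $\lambda=0$ started at $\theta=\psi=0$, and
\begin{equation}\label{Y}
\mc Y(s,t)=\exp\Big\{\rmi b\,\big[\mc M-r^2\chi\big]_s^t-\frac{b^2}{2}\int_s^tr^2\cos^2\theta\sin^2\psi\,\rmd t'\Big\}.
\end{equation}
Clearly $|A[r]|\le1$.

Fix $0<c_1<c_2$. We call a continuous path $r$ \emph{regular} if $c_1R\le r\le c_2R$ on $[0,1]$, and $|r(t)-r(s)|\le R^{1/4}$ whenever $|t-s|\le R^{-7/8}$. The following lower bound is proved in the Appendix.

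\textbf{Lemma.} \emph{There is $C=C(b,\gamma,c_1,c_2)$ such that, for all large $R$, every regular path has $\mathrm{Re}\,A[r]\ge\rme^{-CR}$.}

\subsection{Averaging over the radial motion}

We now prove Theorem 3. In \eref{cond} we may take $r=|x+W|$, and use \eref{tilt} with $F=X=0$ and $N=2$. In the two cases below this leads to $r=|\bar v+\Gamma|$. The path $\bar v$ is deterministic, with $cR\le|\bar v|\le CR$ and $|\rmd\bar v/\rmd t|\le CR$. The process $\Gamma$ is centred Gaussian, its law does not depend on $R$, and $\Ex|\Gamma(t)-\Gamma(s)|^2\le C|t-s|$.

By the Gaussian tail bound for a supremum, $\Gamma$ oscillates by more than $R^{1/4}/4$ on a given interval of length $R^{-7/8}$ with probability at most $C\exp(-cR^{11/8})$. A union bound then shows that, for suitable $c_1,c_2$, the path $r$ is regular except with probability $C\exp(-cR^{11/8})$. This is negligible compared with $\rme^{-CR}$, so the Lemma gives
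\begin{equation}\label{meanA}
\Ex\,\mathrm{Re}\,A\big[|\bar v+\Gamma|\big]\ge\tfrac12\rme^{-CR}.
\end{equation}

(a) Take $f_0=1$ and $\vartheta=b$. Then $\bar v(t)=R\hat e\cos(b-bt)/\cos b$. Eqs.~\eref{tilt}, \eref{cond} and \eref{meanA} give $\|P_{\rmi b}\|_1\ge\frac12h(0,R\hat e)\rme^{-CR}$. The matching upper bound is \eref{L1}.

(b) By subsection \ref{sec:random} the radius is at least $b_\sigma$. Let $b_\sigma<b<\pi/2$. Take $\vartheta=0$, so that $h(0,\cdot)=1$, and let $f_0$ be the indicator of $[R,2R]$. Under $\widetilde\Ex$,
\[
v(t)=\cos bt\,\Big(x+\int_0^t\frac{\rmd W(s)}{\cos bs}\Big).
\]
Split $y=v(1)$ into its part $y_\parallel$ in the plane $\mathbb C\hat e$ and the orthogonal part $y_\perp$. Their real components have variances $V_\sigma=(\sigma^2+b^{-1}\tan b)\cos^2b$ and $V_0$ respectively. The density of $y$ divided by $h(1,y)$ is thus a constant multiple of
\[
\exp\big(d_\sigma|y_\parallel|^2+d_0|y_\perp|^2\big),\qquad 2d_\sigma=b\tan b-1/V_\sigma .
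\]
We have $d_0<0$, while $d_\sigma>0$ precisely because $\sigma^2b\tan b>1$.

Given $y$, Gaussian regression gives $v=\bar v+\Gamma$, with $\Gamma$ independent of $y$ and
\[
\bar v=g_\sigma(t)y_\parallel+g_0(t)y_\perp,\qquad
g_\sigma(t)=\frac{\sigma^2b\cos bt+\sin bt}{\sigma^2b\cos b+\sin b}.
\]
Since $g_\sigma>0$ on $[0,1]$, estimate \eref{meanA} holds uniformly for $R\le|y|\le2R$, $|y_\parallel|\ge R/2$. All these $y$ contribute positively, and we keep those with $R\le|y_\parallel|\le R+1$, $|y_\perp|\le1$. For $|y_\parallel|<R/2$ we use $|A|\le1$. The result is
\[
\mathrm{Re}\,\langle P_{\rmi b},f\rangle\ge c\,\rme^{d_\sigma R^2-CR}-CR^4\rme^{d_\sigma R^2/4}\longrightarrow\infty .
\]
As $|f|\le1$, the function $P_{\rmi b}$ is not integrable. If the radius exceeded $b$, the sum of the series at $\rmi b$ would be integrable. It would also equal $P_{\rmi b}$, since the two agree on test functions of compact support. Hence the radius is $b_\sigma$.

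(c) The signed measures $\varrho$ for which all the norms $\int\rme^{\Lambda|x|^2}\rmd|\varrho|$ are finite form a Fr\'echet space. Let $S_j$ be the set of $\varrho$ for which the averaged coefficients satisfy $\|P_{(l)}\|_1\le j(\pi/2+1/j)^{-l}$ for all $l$. These sets are convex and symmetric, and they are closed by \eref{L1}.

Suppose that every light-tailed input had radius above $\pi/2$. Then the $S_j$ would cover the space, and by Baire's theorem one of them would contain a neighbourhood of zero. Applying this to point masses and summing the series, we would get $\|P_{\rmi b}(\cdot|x)\|_1\le C\rme^{\Lambda|x|^2}$ with one $\Lambda$ for all $b<\pi/2$. This contradicts (a), since $b\tan b$ is unbounded. \hfill$\square$

\section{Conclusion}

We have shown that the zero-dispersion expansion of \cite{PD} determines the statistics of the noisy Kerr lattice at every value of the linear coupling. The series converges for $|\varepsilon|L\|m\|<\pi/2$. Its rearrangement \eref{tanh} converges for all real $\varepsilon$, with the error bound \eref{sum}. The convergence persists for the marginals of an infinitely long signal. The dimer shows that the strips found for Gaussian and light-tailed inputs cannot be widened.

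The results have several limitations. Although the domain of convergence does not depend on the input power, the number of terms required by \eref{sum} grows linearly with it and exponentially with $|\lambda|$. We have not found the exact radius for a single deterministic input, nor shown that the pointwise constant $\pi$ is optimal. The sampling interval is kept fixed, so the continuum limit is not covered. Finally, we have not treated expansions in nonlinear perturbations, such as four-wave mixing or quintic terms, for which the inequality in \eref{structure} fails.

\appendix
\section{Lower bound for the angular average}

We prove the Lemma by writing $A[r]$ as a product of $O(R)$ transfer operators. After a rescaling, each of them is close to one positive operator with a dominant eigenvalue. Throughout, $r$ is a fixed regular path and $\lambda=0$ in \eref{sphere}. Norms of functions are supremum norms.

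\subsection{The limiting operator}

For $z=(q,p)\in\mathbb R^2$ consider the process and the operator
\begin{equation}\label{lim}
\rmd q=\gamma p\,\rmd\tau,\quad\rmd p=2\,\rmd B,\qquad
\mc K_Tg(z)=\Ex_z\Big[\rme^{-\frac{b^2}2\int_0^Tq^2\rmd\tau}g(z(T))\Big].
\end{equation}
Put $\Omega=\sqrt{\gamma b}$ and
\[
\varphi(q,p)=\exp\Big(-\frac{b\Omega}{2\gamma}q^2-\frac b2qp-\frac\Omega4p^2\Big),\qquad\tilde\varphi(q,p)=\varphi(q,-p).
\]
The exponent is negative definite, and differentiation gives $(2\partial_p^2+\gamma p\,\partial_q-\frac12b^2q^2)\varphi=-\Omega\varphi$. Hence $\rme^{\Omega T}\mc K_T$ has the kernel $\varphi(z)\,\pi_T(z,z')/\varphi(z')$, where $\pi_T$ is the transition density of the damped oscillator
\[
\rmd q=\gamma p\,\rmd\tau,\qquad \rmd p=-2(bq+\Omega p)\,\rmd\tau+2\,\rmd B .
\]
This oscillator has the stable exponents $\Omega(-1\pm\rmi)$, and its stationary density is proportional to $\varphi\tilde\varphi$.

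The kernel is thus a Gaussian in $(z,z')$ whose parameters converge, as $T\to\infty$, to those of $\varphi(z)\tilde\varphi(z')/\int\varphi\tilde\varphi$. For large $T$ it is bounded by $C\exp[-c(|z|^2+|z'|^2)]$. So we can fix $T$ such that $\mc K_T1(z)\to0$ as $z\to\infty$ and
\begin{equation}\label{gap}
\big\|\rme^{\Omega T}\mc K_Tg-\ell(g)\varphi\big\|\le\frac{\|g\|}{60},\qquad
\ell(g)=\frac{\int g\tilde\varphi}{\int\varphi\tilde\varphi}.
\end{equation}
Note that $\|\varphi\|=\varphi(0)=\ell(\varphi)=1$ and $\ell(1)=2\sqrt2<3$.

\subsection{Transfer operators and their symmetries}

Inside the band $|\theta|<\pi/4$, both the drift of $\theta$ and its quadratic variation are $O(R^{-2})$. The probability of leaving the band before $t=1$, starting from $\theta=0$, is therefore at most $2\rme^{-cR^2}$.

Divide $[0,1]$ by points $t_k$ into $K=\lceil T^{-1}\int_0^1r\,\rmd t\rceil$ intervals carrying equal values of $\int r\,\rmd t$. Put $\rho_k=r(t_k)$. Then $K=O(R)$ and $\rho_k(t_{k+1}-t_k)\to T$ uniformly as $R\to\infty$. For $g$ defined on the band let
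\[
\mc T_kg=\Ex\big[\mc Y(t_k,t_{k+1})\,g(\theta(t_{k+1}),\psi(t_{k+1}));\ \text{no exit from the band}\big],
\]
regarded as a function of the position at time $t_k$. By the Markov property,
\begin{equation}\label{prod}
A[r]=(\mc T_0\cdots\mc T_{K-1}1)(0,0)+O(\rme^{-cR^2}).
\end{equation}

System \eref{sphere} is invariant under the maps $(\theta,\psi)\mapsto(-\theta,\pi-\psi)$ and $(\theta,\psi)\mapsto(-\theta,-\psi)$, each accompanied by a change of sign of $B_1$ and $B_2$. The first map preserves $\mc M$ and $\chi$, and the second reverses their signs. So each $\mc T_k$ preserves the class $\mc B$ of bounded measurable functions with
\[
g(-\theta,\pi-\psi)=g(\theta,\psi),\qquad g(-\theta,-\psi)=g(\theta,\psi)^* .
\]
A function $g\in\mc B$ is determined by its values on the half-band $|\psi|\le\pi/2$. Let $g^{[k]}$ be this restriction, written in the variables $q=\rho_k^{1/2}\psi$, $p=\rho_k^{3/2}\theta$ and extended by zero to $\mathbb R^2$. Then $\|g^{[k]}\|=\|g\|$. The number $\ell(g^{[k]})$ is real, because $\tilde\varphi(-z)=\tilde\varphi(z)$.

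\subsection{Convergence of one step}

We claim that, uniformly in $k$, in regular $r$ and in $g\in\mc B$,
\begin{equation}\label{step}
\big\|(\mc T_kg)^{[k]}-\mc K_T\,g^{[k+1]}\big\|\le o(1)\,\|g\|,\qquad R\to\infty .
\end{equation}
Write $\rho=\rho_k$, $\tau=\rho(t-t_k)$ and $\kappa=r/\rho=1+O(R^{-3/4})$. With rescaled Brownian motions $B_1',B_2'$, Eq.~\eref{sphere} becomes
\begin{equation}\label{scaled}
\rmd p=\frac2\kappa\,\rmd B_1'-\frac{2\tan\theta}{\kappa^2\rho^{3/2}}\,\rmd\tau,\qquad
\rmd q=\gamma\kappa^2\rho^{3/2}\sin\theta\,\rmd\tau+\frac{2\,\rmd B_2'}{\kappa\rho\cos\theta}.
\end{equation}
It is enough to check \eref{step} along sequences of paths, steps and starting points $z$ with $R\to\infty$, where $z$ either tends to infinity or converges. We write $O_P(s)$ for a quantity whose supremum over the step, divided by $s$, is bounded in probability.

\emph{Distant starting points.} Here $\mc K_T1(z)\to0$, and we need only consider $z$ corresponding to a point $(\theta_0,\psi_0)$ of the half-band. Until the exit time, \eref{scaled} gives $\theta=\theta_0+O_P(\rho^{-3/2})$, and hence
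\[
\psi=\psi_0+\omega s+O_P(\rho^{-1/2}),\qquad\omega=\gamma\rho\sin\theta_0,\quad s=\int_0^\tau\kappa^2\rmd\tau' .
\]
For $|\psi_0|\le\pi/2$ one has
\[
\int_0^{T/2}\sin^2(\psi_0+\omega s)\,\rmd s\ge c\min(1,\psi_0^2+\omega^2).
\]
Indeed, the integral has a positive definite quadratic part at the origin, is positive elsewhere, and tends to $T/4$ as $|\omega|\to\infty$. Also $\rho(\psi_0^2+\omega^2)\ge c|z|^2$. On paths that stay in the band, the square root of the integral in \eref{Y} is therefore at least $c\min(\sqrt\rho,|z|)-O_P(1)$, which tends to infinity. Thus both terms in \eref{step} are $o(1)\|g\|$.

\emph{Bounded starting points.} Now $q,p=O_P(1)$, and the path stays in the half-band with probability tending to one. We first show that the phase in \eref{Y} disappears. The step has length $O(1/R)$, and $r=\rho+O(R^{1/4})$. Denoting increments over the step by square brackets, we obtain
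\[
\begin{split}
[\mc M]&=\rho\,[B_1]+O_P(R^{-1/4}),\\
[r^2\chi]&=\tfrac12\rho^2[\theta]+O_P(R^{-1/4})=\rho\,[B_1]+O_P(R^{-1/4}).
\end{split}
\]
So $\mc Y-\exp(-\frac12b^2\int q^2\rmd\tau)\to0$ in probability, and also in mean, as both terms are bounded.

The paths of $q$ are equicontinuous in probability. We may therefore replace the integral by a Riemann sum over $J$ equally spaced times, the last being the end of the step. The resulting error in the mean of the weight's modulus of difference is arbitrarily small for large $J$, uniformly for large $R$. The same is true in \eref{lim}. It remains to prove that, for fixed $J$, the joint law of $(q,p)$ at these times converges in total variation to that of process \eref{lim}.

To this end compare \eref{scaled} with the linear system
\begin{equation}\label{linear}
\rmd p=\frac2\kappa\,\rmd B_1',\qquad\rmd q=\gamma\kappa^2p\,\rmd\tau+\frac{2}{\kappa\rho}\,\rmd B_2' .
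\end{equation}
In both systems the equation for $p$ is closed. In the band the two drifts of $p$ differ by $O(\rho^{-3/2})$. By the Girsanov theorem, the two laws of the path of $p$ differ by $o(1)$ in total variation.

Given a bounded path of $p$, the $J$ increments of $q$ are independent Gaussian variables in both systems. Their standard deviations are of order $\rho^{-1}$, with ratio $1+O(\rho^{-3})$. Their means differ by $O(\rho^{-3})$, since $\rho^{3/2}\sin\theta-p=O(\rho^{-3})$. So the conditional laws also differ by $o(1)$.

Finally, the samples of \eref{linear} form a Gaussian vector. Its mean and covariance converge to those for \eref{lim}, and the limiting covariance is non-degenerate because $\gamma>0$. This gives convergence in total variation. Passing from $\rho_k$ to $\rho_{k+1}$ at the end of the step is a linear map tending to the identity, and does not affect the limit. This proves \eref{step}.

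\subsection{Iteration}

By \eref{gap} and \eref{step}, for large $R$ the function $g'=\rme^{\Omega T}\mc T_kg$ satisfies
\[
\big\|g'^{[k]}-\ell(g^{[k+1]})\,\varphi\big\|\le\|g\|/30,\qquad g\in\mc B .
\]
Suppose that $\|g\|\le2\Lambda$, where $\Lambda=\ell(g^{[k+1]})$. The numbers $\ell(g'^{[k]})$ and $g'(0,0)$ are real, since $g'\in\mc B$. Hence
\[
\|g'\|\le\tfrac{16}{15}\Lambda,\qquad\ell(g'^{[k]})\ge\tfrac45\Lambda,\qquad g'(0,0)\ge\tfrac{14}{15}\Lambda .
\]
In particular $\|g'\|\le2\ell(g'^{[k]})$, so the hypothesis is reproduced at the next step. It holds initially for $g=1$, because $\ell(1^{[K]})\ge1$ for large $R$. By induction,
\[
(\mc T_0\cdots\mc T_{K-1}1)(0,0)\ge\big(\tfrac45\,\rme^{-\Omega T}\big)^K .
\]
Since $K=O(R)$, the Lemma follows from \eref{prod}. \hfill$\square$

\end{document}
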